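# A short proof of the sharp $L^p$ bound for Fourier integral operators with product symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang extended the sharp $L^p$ theorem of Seeger, Sogge and Stein to symbols that satisfy only product-type differential inequalities. We give a short, self-contained proof, including the critical exponents. It uses no Hardy spaces, BMO, exceptional sets, fractional integration or analytic families of operators. The dyadic scales are summed by a telescoping application of Jensen's inequality. The Seeger–Sogge–Stein theorem is not assumed; it is obtained as a special case.

## 1. Introduction

Let $n\ge2$, $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\int e(-x\cdot\xi)f(x)\,dx$. For Schwartz functions $f$ on $\mathbb R^n$, consider
$$
Tf(x)=\int e(\Phi(x,\xi))\,\sigma(x,\xi)\,\hat f(\xi)\,d\xi .
$$
The symbol $\sigma$ is smooth, has compact support in $x$, and lies in the product class $\mathbf S^m$:
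$$
|\partial_\xi^\alpha\partial_x^\beta\sigma(x,\xi)|\le C_{\alpha\beta}\,(1+|\xi|)^m\prod_{i=1}^n(1+|\xi_i|)^{-\alpha_i}.
$$
The phase $\Phi$ is real, smooth for $\xi\ne0$, and positively homogeneous of degree one in $\xi$. It is non-degenerate on the support of $\sigma$ in the usual conic sense:
$$
\det\partial_x\partial_\xi\Phi\ne0\quad\text{on}\quad \Sigma=\overline{\{(x,\xi/|\xi|):\ \xi\neq0,\ \sigma(x,\xi)\ne0\}}. \tag{1}
$$
Section 4.2 shows why non-degeneracy must be understood in this uniform sense.

**Theorem 1** ([12, Theorem Two]). *Let $1<p<\infty$ and $\sigma\in\mathbf S^m$, where*
$$
\Big|\frac12-\frac1p\Big|\le\frac{-m}{n-1}.
$$
*Then $\|Tf\|_p\le C_{p,\sigma,\Phi}\|f\|_p$.*

### Previous proofs

For classical symbols, Theorem 1 is due to Seeger, Sogge and Stein [6], and the range of $p$ is sharp [9, Ch. IX, §6.13]. They show that operators of order $-(n-1)/2$, and their adjoints, map the Hardy space $H^1$ to $L^1$. To do so they attach an exceptional set to each atom, and use fractional integration on that set and kernel estimates off it. They then apply the Fefferman–Stein complex interpolation theorem.

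Wang [12] proved Theorem 1 by combining this scheme with a further decomposition into dyadic cones. The simplest proof I know of is that of Tan and Wang [10]. It keeps the whole Hardy space scheme. It handles product symbols with a net of directions adapted to the coordinate subspaces and an additional $n$-parameter dyadic decomposition. Related classes of operators are treated in [1, 11], also through $H^1$.

### What is new

The contribution of this paper is the proof, which makes three simplifications.

1. **The product structure is removed at the start.** A Fourier series in $x$ turns the symbol into Fourier multipliers acting on $f$. The geometric part of the argument never involves the coordinate hyperplanes.
2. **The cases $p<2$ and $p>2$ are proved together.** Both follow from Hölder's inequality and a single inequality for wave packets, Proposition 2.
3. **The Hardy space theory is replaced by Jensen's inequality.** Proposition 2 needs only the standard $L^2$ bound, one size estimate for a kernel, and the telescoping argument of Lemma 5. No cancellation or covering argument is used.

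To my knowledge, this way of reaching the critical exponent is new even for classical symbols. The $H^1\to L^1$ estimate of [10, 12] is not part of Theorem 1, and we neither use nor reprove it.

Several ingredients are borrowed. The parabolic frequency decomposition and the linearization of the phase come from [2, 6]. Lemma 3 is the classical $L^2$ argument of Eskin and Hörmander; see [4] and [9, Ch. IX, §3.1]. Passing through wave packet transforms with a continuous direction parameter is an idea from the theory of Hardy spaces for Fourier integral operators [7, 3]; see [5] for Besov versions. The change of measure in Proposition 2 imitates the interpolation proof of Paley's theorem on Fourier coefficients [13, Ch. XII, §5]. Fourier expansion of a symbol in $x$ is a standard device for pseudodifferential operators [9, Ch. VI, §2].

### Tools

Besides Plancherel's theorem and elementary inequalities, the proof quotes two textbook theorems of Marcinkiewicz.

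* **Interpolation** [13, Ch. XII]. Let $1\le p_0<p_1\le\infty$. A linear operator between $\sigma$-finite measure spaces that is of weak types $(p_0,p_0)$ and $(p_1,p_1)$ is bounded on $L^p$ for $p_0<p<p_1$.
* **Multipliers** [8, Ch. IV, §6]. If $\mu$ is smooth and $|\xi^\alpha\partial^\alpha\mu(\xi)|\le M$ for all $\alpha\in\{0,1\}^n$, then $\|\mu(D)f\|_p\le C_{n,p}M\|f\|_p$ for $1<p<\infty$. Here $\widehat{\mu(D)f}=\mu\hat f$.

The complete proof occupies Sections 2 and 3. The multiplier theorem is only a shortcut, and Section 4.1 shows how to do without it. Implicit constants never depend on $f$, $g$, or the parameters $j,v,k,\lambda$ introduced below.

## 2. An inequality for wave packets

Write $\xi=(\xi',\xi_n)$. Fix $v_0\in\mathbb R^{n-1}$ and $0<\delta<1$, and put
$$
V=\{v\in\mathbb R^{n-1}:|v-v_0|<2\delta\},\qquad
\Gamma_l=\{\xi:\ \xi_n>0,\ |\xi'/\xi_n-v_0|<l\delta\}\quad(l=1,3).
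$$
The cones $\Gamma_l$ are convex. Let $U\subset\mathbb R^n$ be an open ball and let $a\in C_c^\infty(U)$ be real. In this section we assume that, for $x,\tilde x\in U$ and $\xi,\tilde\xi\in\Gamma_3$,
$$
|\nabla_\xi\Phi(x,\xi)-\nabla_\xi\Phi(\tilde x,\xi)|\gtrsim|x-\tilde x|,\qquad
|\nabla_x\Phi(x,\xi)-\nabla_x\Phi(x,\tilde\xi)|\gtrsim|\xi-\tilde\xi|. \tag{2}
$$

Choose a real $\phi\in C_c^\infty(\mathbb R^{n-1})$, supported in $\{|v|<\delta\}$, with $\int\phi^2=1$. Choose a real $\psi_0\in C_c^\infty(\frac14,4)$ with $\sum_{j\in\mathbb Z}\psi_0(4^{-j}t)^2=1$ for $t>0$, and let $\psi(t)=t^{m/2}\psi_0(t)$. For integers $j\ge0$ and $v\in V$, set
$$
N_j=2^{j(n-1)},\qquad \chi_{j,v}(\xi)=\psi(4^{-j}\xi_n)\,\phi\big(2^j(\xi'/\xi_n-v)\big).
$$
Each $\chi_{j,v}$ is supported in $\Gamma_3$. Moreover $N_j\int_V\phi(2^j(\xi'/\xi_n-v))^2\,dv\le1$, with equality on $\Gamma_1$. Hence
$$
\sum_{j\ge0}N_j\int_V\chi_{j,v}^2\,dv\lesssim\mathbf 1_{\Gamma_3}, \tag{3}
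$$
$$
\sum_{j\ge0}4^{jm}N_j\int_V\chi_{j,v}(\xi)^2\,dv=\xi_n^m\qquad\text{on }\ \Omega:=\{\xi\in\Gamma_1:\xi_n\ge1\}. \tag{4}
$$

Define
$$
g^\Phi(\xi)=\int e(-\Phi(x,\xi))\,a(x)g(x)\,dx,\qquad
\widehat{A_{j,v}g}=\chi_{j,v}\,g^\Phi,\qquad \widehat{B_{j,v}g}=\chi_{j,v}\,\hat g .
$$

**Proposition 2.** *Let $1<p<\infty$ and $s=\min(1/p,1/p')$. Then*
$$
\sum_{j\ge0}\int_V\|N_j^{s}A_{j,v}g\|_p^p\,dv\lesssim\|g\|_p^p,
$$
*and the same holds with $B_{j,v}$ in place of $A_{j,v}$.*

We begin with the case $p=2$.

**Lemma 3.** *We have $\sum_jN_j\int_V\|A_{j,v}g\|_2^2\,dv\lesssim\|g\|_2^2$, and likewise for $B_{j,v}$.*

*Proof.* For $B_{j,v}$ this follows from (3) and Plancherel's theorem. For $A_{j,v}$ we also need $\|g^\Phi\|_{L^2(\Gamma_3)}\lesssim\|g\|_2$. Let $Wg=g^\Phi|_{\Gamma_3}$. The kernel of $WW^*$ is
$$
\int e\big(\Phi(x,\tilde\xi)-\Phi(x,\xi)\big)\,a(x)^2\,dx,\qquad \xi,\tilde\xi\in\Gamma_3 .
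$$
By (2), the $x$-gradient of this phase has length $\gtrsim|\xi-\tilde\xi|$. Each $x$-derivative of the phase is $O(|\xi-\tilde\xi|)$, because $\nabla_\xi\partial_x^\beta\Phi$ is bounded on $U\times\Gamma_3$. Integration by parts therefore bounds the kernel by $C(1+|\xi-\tilde\xi|)^{-n-1}$. By Young's inequality $WW^*$ is bounded on $L^2$, and hence so is $W$. ∎

Next we dominate the wave packets by Poisson kernels. Let $P_t(r)=\pi^{-1}t/(t^2+r^2)$ for $r\in\mathbb R$. With $\omega=(v,1)$, put
$$
w_{j,v}(z)=P_{4^{-j}}(\omega\cdot z)\prod_{i=1}^{n-1}P_{2^{-j}}(z_i),\qquad z\in\mathbb R^n .
$$
The linear map $z\mapsto(z',\omega\cdot z)$ has determinant one, so $w_{j,v}$ is a probability density. Applying $P_{t+t'}=P_t*P_{t'}$ in each of these coordinates gives
$$
w_{j,v}=\rho_{j,v}*w_{j+1,v}\quad\text{for some probability density }\rho_{j,v}. \tag{5}
$$

**Lemma 4.** *Given $g$ and $v\in V$, there is a function $G_v\ge0$, independent of $j$, such that*
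$$
|A_{j,v}g|\le w_{j,v}*G_v\quad(j\ge0),\qquad \|G_v\|_1\lesssim\|g\|_1,\qquad\|G_v\|_\infty\lesssim\|g\|_\infty .
$$
*The same holds for $B_{j,v}$.*

*Proof.* We have $A_{j,v}g(y)=\int K(x,y)a(x)g(x)\,dx$, where
$$
K(x,y)=\int e\big(y\cdot\xi-\Phi(x,\xi)\big)\chi_{j,v}(\xi)\,d\xi .
$$
Substitute
$$
\xi=L\eta:=4^j\eta_n\,\omega+2^j(\eta',0)=4^j\eta_n(\omega+2^{-j}u),\qquad u=(\eta'/\eta_n,0). \tag{6}
$$
Then $\det L=4^jN_j$, and $\chi_{j,v}(L\eta)=\psi(\eta_n)\phi(\eta'/\eta_n)=:\chi(\eta)$ is a fixed test function.

Let $X(x)=\nabla_\xi\Phi(x,\omega)$. Euler's identity $\Phi(x,\omega)=X(x)\cdot\omega$ and Taylor's formula give
$$
h(x,\eta):=\Phi(x,L\eta)-X(x)\cdot L\eta=\eta_n\int_0^1(1-t)\;u\cdot\Phi''_{\xi\xi}(x,\omega+t2^{-j}u)\,u\;dt .
$$
For $\eta\in\operatorname{supp}\chi$, the points $\omega+t2^{-j}u$ are bounded and have last coordinate $1$. So every $\eta$-derivative of $h$ is bounded there, uniformly in $j$, $v$ and $x\in U$. With $z=y-X(x)$,
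$$
K(x,y)=4^jN_j\int e\big(2^jz'\cdot\eta'+4^j(\omega\cdot z)\eta_n\big)\,e(-h(x,\eta))\,\chi(\eta)\,d\eta .
$$
Integrating by parts with $\prod_{i=1}^n(1-\partial_{\eta_i}^2)$ yields
$$
|K(x,y)|\lesssim w_{j,v}(y-X(x)),\qquad x\in U.
$$
The map $X$ does not depend on $j$. By (2) it is injective on $U$, with $|\det X'|\approx1$. Changing variables, we may take $G_v=C\,|g|\circ X^{-1}$ on $X(U)$ and $G_v=0$ elsewhere.

For $B_{j,v}$ the same computation applies with $\Phi=x\cdot\xi$, $a=1$ and $U=\mathbb R^n$. In that case $X(x)=x$ and $h=0$. ∎

The next lemma sums over all scales without loss.

**Lemma 5.** *Let $0\le G\in L^1(\mathbb R^n)$ and $v\in V$. Let $\varepsilon_j>0$ satisfy $\varepsilon_{j+1}\le\varepsilon_j/2$. Then*
$$
\sum_{j\ge0}\varepsilon_j\,\big|\{w_{j,v}*G>\varepsilon_j\}\big|\le2\|G\|_1 .
$$

*Proof.* Put $F_j=w_{j,v}*G$ and $I_j=\int(F_j-\varepsilon_j)_+$, so that $0\le I_j\le\|G\|_1$. By (5) and Jensen's inequality,
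$$
(F_j-\varepsilon_{j+1})_+\le\rho_{j,v}*(F_{j+1}-\varepsilon_{j+1})_+ .
$$
Integrating, we obtain
$$
I_{j+1}\ge\int(F_j-\varepsilon_{j+1})_+\ge I_j+\frac{\varepsilon_j}{2}\,\big|\{F_j>\varepsilon_j\}\big| .
$$
Now sum over $j$. ∎

*Proof of Proposition 2.* The argument is identical for $A$ and $B$. Regard $A_{j,v}g(y)$ as a function of $(j,v,y)$, and let $dj$ denote counting measure.

Let $p\ge2$, so that $sp=1$, and use the measure $N_j\,dj\,dv\,dy$. The map $g\mapsto A_{j,v}g(y)$ is bounded on $L^2$ by Lemma 3 and on $L^\infty$ by Lemma 4. Interpolation gives the claim.

Let $p<2$, so that $sp=p-1$. The claim now says that $\mathcal Ag(j,v,y)=N_jA_{j,v}g(y)$ defines a bounded operator from $L^p(\mathbb R^n)$ to $L^p(\nu)$, where $d\nu=N_j^{-1}\,dj\,dv\,dy$. By Lemma 3, $\mathcal A$ is bounded on $L^2$. For $\lambda>0$, put $\varepsilon_j=\lambda/N_j$. Since $n\ge2$, we have $\varepsilon_{j+1}\le\varepsilon_j/2$. Lemmas 4 and 5 give
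$$
\lambda\,\nu\{|\mathcal Ag|>\lambda\}\le\int_V\sum_{j\ge0}\varepsilon_j\,\big|\{w_{j,v}*G_v>\varepsilon_j\}\big|\,dv\le2\int_V\|G_v\|_1\,dv\lesssim\|g\|_1 .
$$
So $\mathcal A$ is of weak type $(1,1)$, and interpolation again gives the claim. ∎

## 3. Proof of Theorem 1

**Step 1: low frequencies.** Suppose first that $\sigma$ has bounded support in $\xi$. Insert a smooth annular partition of unity $\sum_{k\in\mathbb Z}\theta(2^k\xi)=1$. Only terms with $2^{-k}\lesssim1$ occur. For these $k$, the functions
$$
\eta\mapsto e(2^{-k}\Phi(x,\eta))\,\sigma(x,2^{-k}\eta)\,\theta(\eta)
$$
are bounded in $C_c^\infty$, uniformly in $x$ and $k$. So the $k$th piece of $T$ has kernel $O(2^{-kn}(1+2^{-k}|y|)^{-n-1})$, whose $L^{p'}(dy)$ norm is $O(2^{-kn/p})$. Summing gives $\|Tf\|_\infty\lesssim\|f\|_p$. This suffices, because $Tf$ is supported in a fixed compact set.

**Step 2: localization.** Let $(x_0,\xi_0)\in\Sigma$. Permuting and reflecting the frequency coordinates preserves $\mathbf S^m$, so we may assume that $\xi_0$ is a positive multiple of some $(v_0,1)$.

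Let $H=\partial_x\partial_\xi\Phi$ and $H_0=H(x_0,\xi_0)$. The matrix $H$ is homogeneous of degree zero in $\xi$, and $H_0$ is invertible by (1). Choose $\delta$ and a ball $U\ni x_0$ of diameter less than $1$ so small that
$$
\|H-H_0\|\le\tfrac12\|H_0^{-1}\|^{-1}\quad\text{on }U\times\Gamma_3 .
$$
Integrating $H$ along line segments then gives (2).

Finitely many of the sets $U\times\Gamma_1$ cover the compact set $\Sigma$. Remove a large ball of frequencies with a smooth cutoff, using Step 1. Then apply a subordinate partition of unity, homogeneous of degree zero in $\xi$. Each resulting symbol is still in $\mathbf S^m$. We may therefore assume that $\sigma$ is supported in $E\times\Omega$, where $E\subset U$ is compact. Fix a real $a\in C_c^\infty(U)$ equal to $1$ on $E$.

**Step 3: separation of variables.** Since $U$ has diameter less than $1$, expansion in a Fourier series in $x$ gives
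$$
\sigma(x,\xi)=a(x)\,\xi_n^m\sum_{k\in\mathbb Z^n}e(k\cdot x)\,\mu_k(\xi),\qquad
\mu_k(\xi)=\xi_n^{-m}\int e(-k\cdot x)\,\sigma(x,\xi)\,dx .
$$
Each $\mu_k$ is supported in $\Omega$, where $\xi_n\approx1+|\xi|$. Integration by parts in $x$ gives
$$
|\partial^\alpha\mu_k(\xi)|\le C_\alpha(1+|k|)^{-n-1}\prod_{i=1}^n(1+|\xi_i|)^{-\alpha_i}. \tag{7}
$$
Thus
$$
Tf(x)=\sum_ke(k\cdot x)\,S\big(\mu_k(D)f\big)(x),\qquad
Sf(x):=a(x)\int_\Omega e(\Phi(x,\xi))\,\xi_n^m\,\hat f(\xi)\,d\xi .
$$
By (7) and the multiplier theorem, $\sum_k\|\mu_k(D)f\|_p\lesssim\|f\|_p$. It remains to show that $\|Sf\|_p\lesssim\|f\|_p$ for Schwartz functions $f$ with $\hat f$ supported in $\Omega$.

**Step 4: Hölder's inequality.** Let $g$ be a Schwartz function. By (4) and Plancherel's theorem,
$$
\langle Sf,g\rangle=\int_\Omega\xi_n^m\,\hat f\;\overline{g^\Phi}\,d\xi=\sum_{j\ge0}4^{jm}N_j\int_V\langle B_{j,v}f,A_{j,v}g\rangle\,dv. \tag{8}
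$$
The interchange of sum and integrals is justified because $\xi_n^m\hat f$ is integrable and $g^\Phi$ is bounded.

The exponent $s=\frac12-|\frac12-\frac1p|$ of Proposition 2 is the same for $p$ and $p'$. The hypothesis on $m$ says exactly that $4^{jm}N_j\le N_j^{2s}$ for all $j\geq 0$. By Hölder's inequality and Proposition 2,
$$
|\langle Sf,g\rangle|\le\Big(\sum_j\int_V\|N_j^sB_{j,v}f\|_p^p\,dv\Big)^{1/p}\Big(\sum_j\int_V\|N_j^sA_{j,v}g\|_{p'}^{p'}\,dv\Big)^{1/p'}\lesssim\|f\|_p\|g\|_{p'} .
$$
This proves Theorem 1. ∎

## 4. Two complements

Neither of these is needed for the proof above.

### 4.1. Doing without the multiplier theorem

Put $\mu=(1+|k|)^{n+1}\mu_k$. We show directly that $\|S\mu(D)f\|_p\lesssim\|f\|_p$ for all Schwartz $f$, which is all that Step 3 requires. For $p=2$ this follows from Step 4, since $\mu$ is bounded.

Let $p\ne2$ and apply (8) to $\mu(D)f$. This replaces $B_{j,v}f$ by $\mu(D)B_{j,v}f$. As in [10, 12], we use the fact that few directions lie near the coordinate hyperplanes. Namely, the set
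$$
V_j=\{v\in V:\min_i|v_i|<2^{1-j}\}
$$
has measure $O(2^{-j})$.

*Directions $v\notin V_j$.* Fix $\tilde\chi\in C_c^\infty(\{|\eta'|<\eta_n\})$ equal to $1$ on $\operatorname{supp}\chi$. For $\eta\in\operatorname{supp}\tilde\chi$ and $\xi=L\eta$ as in (6), we have $\xi_n\gtrsim4^j$ and $|\xi_i|\gtrsim4^j|v_i|\ge2^j$ for $i<n$. So for every $i$, the entries in the $i$th row of $L$ are $O(|\xi_i|)$. By (7) and the chain rule, $(\mu\circ L)\tilde\chi$ is uniformly bounded in $C_c^\infty$.

The $L^1$ norm of the kernel of a multiplier is unchanged by an invertible linear change of the frequency variable. Hence $\|\mu(D)B_{j,v}f\|_p\lesssim\|B_{j,v}f\|_p$, and these directions are handled exactly as in Step 4.

*Directions $v\in V_j$.* Split $\mu$ by an inhomogeneous dyadic partition of unity in each variable $\xi_i$. By (7), the pieces are uniformly bounded in $C_c^\infty$ after diagonal rescalings. Only $O((1+j)^n)$ of them meet $\operatorname{supp}\chi_{j,v}$, so
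$$
\|\mu(D)B_{j,v}f\|_p\lesssim(1+j)^n\|B_{j,v}f\|_p .
$$
For fixed $j$, consider $g\mapsto A_{j,v}g(y)$ as a map from $L^q(\mathbb R^n)$ to $L^q(V_j\times\mathbb R^n)$. Its norm is $O(2^{-j})$ for $q=1$ by Lemma 4, and $O(N_j^{-1/2})$ for $q=2$ by Lemma 3. Let $r=\min(p,p')<2$. By the Riesz–Thorin theorem, the norm for $q=r$ is $O(2^{-j(2/r-1)}N_j^{-s})$. The same holds for $B_{j,v}$.

Apply Hölder's inequality in $(v,y)$ for each $j$. Use the bound just obtained for the factor with exponent $r$, and Proposition 2 for the other factor. The total contribution of these directions is at most
$$
C\sum_{j\ge0}(1+j)^n\,2^{-j(2/r-1)}\,\|f\|_p\|g\|_{p'}\lesssim\|f\|_p\|g\|_{p'} .\qquad∎
$$

### 4.2. The meaning of non-degeneracy

In [12] the determinant is assumed to be nonzero "on the support of $\sigma$", and the proof uses this uniformly, for example in (3.3) there. Condition (1) is this uniform statement: it says that $|\det\partial_x\partial_\xi\Phi|$ is bounded below on the support of $\sigma$. It is implied by the hypothesis of [10]. By Step 1, it is needed only for large $|\xi|$.

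Pointwise non-vanishing on a non-conic support would not suffice, even for $m=0$ and $p=2$. Take $n=2$ and
$$
\Phi(x,\xi)=x_1\xi_1+x_2\,\xi_1^2/|\xi|,\qquad \sigma(x,\xi)=a(x)b(\xi_1)c(\xi_2).
$$
Here $a,b,c\ge0$ are smooth, $a$ has compact support and equals $1$ on the unit ball, and $0\ne b\in C_c^\infty(1,2)$. The function $c$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

Then $\sigma\in\mathbf S^0$, and the determinant $-\xi_1^2\xi_2/|\xi|^3$ does not vanish on $\operatorname{supp}\sigma$. However, $|\Phi|\le4|x|$ there. So for $\hat f\ge0$ and $|x|\le1/24$,
$$
\operatorname{Re}Tf(x)\ge\tfrac12\int b(\xi_1)c(\xi_2)\hat f(\xi)\,d\xi .
$$
Since $b(\xi_1)c(\xi_2)\notin L^2(\mathbb R^2)$, the operator $T$ is unbounded on $L^2$.
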